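\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}
\title[Uniqueness results with torsion]{Uniqueness Results on a geometric PDE in CR Geometry with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta_bf+\lambda f=f^q$ on closed pseudohermitian manifolds $M^{2m+1}$, assumed embeddable if $m=1$. We extend the uniqueness theorems of Wang and Ma--Ou--Wu, including the critical case, to nonzero torsion under a pointwise condition that involves no derivative of the torsion. Under the weaker condition of the CR Lichnerowicz theorem, we show that uniqueness holds exactly for $q\leq 4(m+1)(m+2)/(2m+1)^2$. Under that condition the sharp critical Sobolev inequality is true in dimension three and false in higher dimensions.
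\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2m+1},\theta)$ be a closed, connected, strictly pseudoconvex pseudohermitian manifold with Ricci tensor $R_{\alpha\bar\beta}$ and torsion $A_{\alpha\beta}$. We consider smooth positive solutions of
\begin{equation}\label{eq}
-\Delta_bf+\lambda f=f^q,\qquad \lambda>0,\ q>1.
\end{equation}
The critical exponent is $q_*=(m+2)/m$. On the standard sphere $(\mathbb S^{2m+1},\theta_c)$, normalized by $R_{\alpha\bar\beta}=\frac{m+1}2\delta_{\alpha\beta}$, the case $q=q_*$, $\lambda=m^2/4$ is the CR Yamabe equation. Jerison and Lee \cite{JL2} used a divergence identity to show that its solutions are
\begin{equation}\label{bubble}
f(z)=(m/2)^m\left|\cosh t+(\sinh t)\,z\cdot\bar\xi\right|^{-m},\qquad t\ge0,\ \xi\in\mathbb S^{2m+1}.
\end{equation}
Wang \cite{W} carried the identity over to torsion-free manifolds and proved the case $q=q_*$ of the following theorem. He conjectured the case $q<q_*$, which was settled by Ma, Ou and Wu \cite{MOW}.

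\begin{theorem}[\cite{W,MOW}]\label{known}
Suppose $A_{\alpha\beta}=0$, $R_{\alpha\bar\beta}\ge\frac{m+1}2$, $q\le q_*$ and $\lambda(q-1)\le m/2$. Then a positive solution of \eqref{eq} is constant, unless $q=q_*$, $\lambda=m^2/4$, $(M,\theta)$ is the standard sphere and $f$ is given by \eqref{bubble}.
\end{theorem}

Related results for noncompact manifolds, such as \cite{CMRW,Li}, also assume zero torsion. It is remarked in \cite{W} that torsion and its divergence produce terms in the identity which seem too complicated. In this paper we deal with these terms.

As in the three-dimensional Lichnerowicz theorem, we need the CR Paneitz operator to be nonnegative. So \emph{when $m=1$ we assume throughout that $M$ is embeddable}. This is automatic if $A_{\alpha\beta}=0$ \cite{MY}, so our first result contains Theorem \ref{known}.

\begin{theorem}\label{main}
There is a constant $C_m$, depending only on $m$, such that Theorem \ref{known} remains true when its two assumptions on $A_{\alpha\beta}$ and $R_{\alpha\bar\beta}$ are replaced by the pointwise inequality
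\begin{equation}\label{strong}
R_{\alpha\bar\beta}\ge\frac{m+1}2+C_m\left(|A|+|A|^2\right).
\end{equation}
\end{theorem}

The hypothesis one would most like to have in place of \eqref{strong} is
\begin{equation}\tag{L}\label{L}
R_{\alpha\bar\beta}Z_\alpha\overline{Z_\beta}-(m+1)\left|A_{\alpha\beta}Z_\alpha Z_\beta\right|\ge\frac{m+1}2|Z|^2\quad\text{for all }Z\in\mathbb C^m,
\end{equation}
usually written $Ric-\frac{m+1}2Tor\ge\frac{m+1}2$. It gives the sharp bound $\lambda_1(-\Delta_b)\ge m/2$ of Greenleaf \cite{G}, Li--Luk \cite{LL} and Chiu \cite{C}; see \cite{LW} for the corrected formulation and the equality case. In Riemannian geometry the Lichnerowicz condition yields uniqueness for all exponents up to the critical one \cite{BVV}. In CR geometry this turns out to be false, and we find the exact range. Put
\[
q_0=\frac{4(m+1)(m+2)}{(2m+1)^2}=\Big(1-\frac1{(2m+1)^2}\Big)q_*.
\]

\begin{theorem}\label{sharp}
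Let $m\ge1$.
\begin{enumerate}
\item If \eqref{L} holds, $q\le q_0$ and $\lambda(q-1)\le m/2$, then every positive solution of \eqref{eq} is constant.
\item For every $q>q_0$ there is a strictly pseudoconvex hypersurface in $\mathbb C^{m+1}$, diffeomorphic to $\mathbb S^{2m+1}$, with a contact form satisfying \eqref{L}, on which \eqref{eq} has a nonconstant positive solution for some $\lambda$ with $0<\lambda(q-1)<m/2$.
\end{enumerate}
\end{theorem}

The number $q_0$ appeared earlier in Xu's Liouville theorem on the Heisenberg group \cite{X}, where it is only a limitation of the method. Under \eqref{L} it is the true threshold.

Let $dv$ be the volume measure, normalized to have total mass one. Closely related to \eqref{eq} is the Sobolev inequality
\begin{equation}\tag{$S_q$}
\Big(\int_M|F|^{q+1}dv\Big)^{2/(q+1)}\le\frac{2(q-1)}m\int_M|\nabla_bF|^2dv+\int_MF^2dv .
\end{equation}
It is sharp on the sphere \cite{JL2,FL} and holds on the manifolds of Theorem \ref{known} \cite{W,MOW}. Non-sharp inequalities are known under bounds on the torsion and its divergence; see \cite[Lemma 3.1]{CDR}.

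\begin{theorem}\label{sob}
Condition \eqref{L} implies $(S_q)$ for $1<q\le q_0$. If $m=1$, it implies $(S_q)$ for all $1<q\le q_*=3$. If $m\ge2$, it does not imply $(S_{q_*})$.
\end{theorem}

We work with the tensors introduced in \cite{MOW}. Part (1) of Theorem \ref{sharp} is an integration by parts in the manner of \cite{BVV,X}. For Theorem \ref{main}, a Jerison--Lee type identity is not enough by itself. It weights the Ricci term by the real part of a complex function $g$, while the torsion term has size $|g|$. We close this gap with a second identity whose coefficients contain $\arg g$. The counterexamples are spheres collapsing to an interval.

Section 2 contains the basic formulas. We treat $q\le q_0$ in Section 3 and prove Theorem \ref{main} in Section 4. The counterexamples are constructed in Section 5, and the proof of Theorem \ref{sob} is completed in Section 6. Section 7 lists some open problems.

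\section{Preliminary formulas}

We use a local unitary frame and the conventions of \cite{W,LW}. Thus $\Delta_bu=u_{\alpha\bar\alpha}+u_{\bar\alpha\alpha}$ and $|\nabla_bu|^2=2|\partial u|^2=2u_\alpha u_{\bar\alpha}$. For real $u$ the commutation rules \cite{L,LW} give $u_{\alpha\bar\beta}-u_{\bar\beta\alpha}=iu_0\delta_{\alpha\beta}$ and
\begin{equation}\label{comm}
u_{\alpha\beta\bar\beta}=\tfrac12(\Delta_bu)_\alpha+\tfrac{m+2}2\,iu_{0\alpha}-iA_{\alpha\beta}u_{\bar\beta}+R_{\alpha\bar\beta}u_\beta .
\end{equation}
Let $u^\circ_{\alpha\bar\beta}$ be the traceless part of $u_{\alpha\bar\beta}$, and let
\[
P_\alpha u=u_{\bar\beta\beta\alpha}+imA_{\alpha\beta}u_{\bar\beta}=\tfrac12(\Delta_bu)_\alpha-\tfrac m2iu_{0\alpha}+imA_{\alpha\beta}u_{\bar\beta}.
\]
Then \eqref{comm} can be written as
\begin{equation}\label{P1}
u_{\alpha\beta\bar\beta}=\tfrac{m+1}m(\Delta_bu)_\alpha-\tfrac{m+2}mP_\alpha u+R_{\alpha\bar\beta}u_\beta+(m+1)iA_{\alpha\beta}u_{\bar\beta}.
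\end{equation}
We use two standard facts \cite{L,GL}:
\begin{equation}\label{P2}
u^\circ_{\alpha\bar\beta,\beta}=\tfrac{m-1}mP_\alpha u,\qquad (P_\alpha u)_{,\bar\alpha}\text{ is real}.
\end{equation}
For embeddable $M^3$, Takeuchi \cite[Theorem 1.1]{T} proved that the Paneitz operator $(P_1u)_{,\bar1}$ is nonnegative and that its kernel consists of CR pluriharmonic functions. By \cite[Proposition 3.4]{L} this means
\begin{equation}\label{Tak}
\int_M(P_1u)u_{\bar1}\,dv\le0,\quad\text{with equality only if }P_1u=0.
\end{equation}

Let $f>0$ solve \eqref{eq} with $q\le q_*$ and $\lambda(q-1)\le m/2$. Set
\[
p=q-1,\quad \epsilon=\frac{2-mp}{(m+2)p}\ge0,\quad \mu=1+\epsilon,\quad \Lambda=\frac{p\lambda}m\le\frac12 .
\]
Then $\frac1p=\epsilon+\frac m2\mu$, and $q\le q_0$ if and only if $\epsilon\ge1/(8m+7)$. Further set
\[
\ell=-p\log f,\quad \rho=\tfrac pme^{-\ell},\quad N=|\partial\ell|^2,\quad Y=\ell_0,\quad \zeta=\mu N+\rho-\Lambda+iY .
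\]
The equation becomes
\begin{equation}\label{eql}
\ell_{\alpha\bar\alpha}=\epsilon N+\tfrac m2\zeta .
\end{equation}
Let $v_k$ be a function of $\ell$ with $dv_k=e^{-k\ell}d\ell$. Define a symmetric tensor $\bD$ and a traceless hermitian tensor $\bE$ by
\[
D_{\alpha\beta}=\ell_{\alpha\beta}+\ell_\alpha\ell_\beta,\qquad
E_{\alpha\bar\beta}=e^{\epsilon\ell}(v_\epsilon)^\circ_{\alpha\bar\beta}=\ell_{\alpha\bar\beta}-\epsilon\ell_\alpha\ell_{\bar\beta}-\tfrac12\zeta\delta_{\alpha\beta}.
\]
Define $(1,0)$-forms $D,E,\tau,U$ by
\begin{gather*}
D_\alpha=D_{\alpha\beta}\ell_{\bar\beta},\qquad E_\alpha=E_{\alpha\bar\beta}\ell_\beta,\qquad \tau_\alpha=iA_{\alpha\beta}\ell_{\bar\beta},\\
\mu(U_\alpha+2E_\alpha)=\tfrac2me^{\epsilon\ell}P_\alpha v_\epsilon=(\bar\zeta)_\alpha-\epsilon\bar\zeta\ell_\alpha+2\tau_\alpha ,
\end{gather*}
and put $S=D+E$, $F=D-E$. For a $(1,0)$-form $W$ we write
\[
\la W\ra=W_\alpha\ell_{\bar\alpha},\qquad \Div W=W_{\alpha,\bar\alpha}-s\la W\ra,\qquad s=(m+1)\mu-2 .
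\]
Note that $\la E\ra$ is real. With $d\omega_\sigma=e^{-(s+\sigma)\ell}dv$ we have
\begin{equation}\label{ibp}
\int_M\left(\Div W-\sigma\la W\ra\right)d\omega_\sigma=0 .
\end{equation}
Finally let
\[
K=R_{\alpha\bar\beta}\ell_{\bar\alpha}\ell_\beta-(m+1)\Lambda N,\qquad Q=K+(m+1)\la\tau\ra .
\]

\begin{lemma}\label{basic}
We have
\begin{align}
N_\alpha&=S_\alpha+\tfrac12\left[(3\epsilon-1)N+\rho-\Lambda-iY\right]\ell_\alpha,\label{dN}\\
iY_\alpha&=\mu(F_\alpha-U_\alpha)+2\tau_\alpha-\tfrac12\left[(1-\epsilon^2)N+\mu\rho+(1-\epsilon)(\Lambda+iY)\right]\ell_\alpha,\label{dY}\\
\Div D&=|\bD|^2+\mu\la D\ra-\tfrac{m+2}2\mu\la U\ra+(m+2)\epsilon\mu N^2+Q,\label{dD}\\
\Div E&=|\bE|^2+\tfrac{m-1}2\mu\overline{\la U\ra},\qquad \Im\Div U=-\epsilon\Im\la U\ra .\label{dE}
\end{align}
\end{lemma}

\begin{proof}
Substituting the definitions of $\bD,\bE$ into $N_\alpha=\ell_{\beta\alpha}\ell_{\bar\beta}+\ell_{\bar\beta\alpha}\ell_\beta$ gives \eqref{dN}. Then \eqref{dY} follows from $(\bar\zeta)_\alpha=\mu N_\alpha-\rho\ell_\alpha-iY_\alpha$ and the definition of $U$. By \eqref{comm}, \eqref{eql}, \eqref{dN} and \eqref{dY},
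\begin{align*}
D_{\alpha\beta,\bar\beta}&=\tfrac1pN_\alpha-\tfrac m2\rho\ell_\alpha+\tfrac{m+2}2iY_\alpha-\tau_\alpha+R_{\alpha\bar\beta}\ell_\beta+E_\alpha+\left(2\epsilon N+\tfrac{m+1}2\zeta\right)\ell_\alpha\\
&=((m+2)\mu-1)D_\alpha-\tfrac{m+2}2\mu U_\alpha+(m+2)\epsilon\mu N\ell_\alpha\\
&\qquad+R_{\alpha\bar\beta}\ell_\beta+(m+1)(\tau_\alpha-\Lambda\ell_\alpha).
\end{align*}
Since $D_{\alpha,\bar\alpha}=D_{\alpha\beta,\bar\beta}\ell_{\bar\alpha}+|\bD|^2-\la D\ra$, we obtain \eqref{dD}.

Applying \eqref{P2} to $v_\epsilon$ gives
\[
E_{\alpha\bar\beta,\beta}=\epsilon E_\alpha+\tfrac{m-1}2\mu(U_\alpha+2E_\alpha),\qquad \Im(U_\alpha+2E_\alpha)_{,\bar\alpha}=\epsilon\Im\la U\ra .
\]
Together with $E_{\alpha,\bar\alpha}=\overline{E_{\alpha\bar\beta,\beta}\ell_{\bar\alpha}}+|\bE|^2+\epsilon\la E\ra$ these yield \eqref{dE}.
\end{proof}

No derivative of the torsion occurs in these formulas. It is hidden in $\Re\Div U$, which we never use.

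\section{The case $q\le q_0$}

\begin{lemma}\label{second}
For $\sigma\in\mathbb R$ put $k=\epsilon+\sigma/2$ and
\[
c(\sigma)=(m+2)\epsilon\mu-\frac{(\mu-\sigma)^2}4-\frac{(m+2)\sigma^2}{4m}.
\]
Then
\[
\int_M\Big(\big|D_{\alpha\beta}+\tfrac{\mu-\sigma}2\ell_\alpha\ell_\beta\big|^2+c(\sigma)N^2+\Re Q\Big)d\omega_\sigma\le0,
\]
and equality implies $P_\alpha v_k=0$.
\end{lemma}

\begin{proof}
By \eqref{ibp} and \eqref{dD} it suffices to show that
\begin{equation}\label{Ubound}
\frac\mu2\Re\int_M\la U\ra\,d\omega_\sigma\le\frac{\sigma^2}{4m}\int_MN^2d\omega_\sigma ,
\end{equation}
with equality only if $P_\alpha v_k=0$.

If $m\ge2$, this follows from \eqref{ibp}, \eqref{dE}, \eqref{P2} and
\[
|\bE|^2-\sigma\la E\ra=e^{2k\ell}\big|(v_k)^\circ_{\alpha\bar\beta}\big|^2-\tfrac{m-1}{4m}\sigma^2N^2 .
\]

If $m=1$, then $\bE=0$ and $s+\sigma=2k$. We have
\[
e^{k\ell}P_1v_k=\ell_{\bar111}+\tau_1-k(N_1+\ell_{\bar11}\ell_1)+k^2N\ell_1,
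\]
and with $\epsilon$ in place of $k$ this is $\frac\mu2U_1$. Also $\int(N_1\ell_{\bar1}+N\ell_{\bar11})d\omega_\sigma=2k\int N^2d\omega_\sigma$. Hence
\[
\int_M(P_1v_k)(v_k)_{\bar1}\,dv=\int_M\left(\tfrac\mu2\la U\ra-(k-\epsilon)^2N^2\right)d\omega_\sigma,
\]
and \eqref{Ubound} follows from \eqref{Tak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
By \eqref{L}, $K\ge(m+1)|\la\tau\ra|$, so $\Re Q\ge0$. Take $\sigma=\frac{m\mu}{2(m+1)}$. Then
\[
c(\sigma)=\frac{(m+2)\mu}{8(m+1)}\big((8m+7)\epsilon-1\big).
\]
If $q<q_0$ this is positive, so $N=0$ and $f$ is constant.

If $q=q_0$, every term in Lemma \ref{second} vanishes. Thus $v=v_k$ satisfies $P_\alpha v=0$ and $v_{\alpha\beta}=-\frac32\mu\,\ell_\alpha v_\beta$. Moreover $\Re Q=0$, which forces $\la\tau\ra$ to be real and nonpositive.

Apply \eqref{P1} to $v$, multiply by $e^{k\ell}\ell_{\bar\alpha}$ and take imaginary parts. We have $\Delta_bv=e^{-k\ell}\big(2(\frac1p-k)N+m(\rho-\Lambda)\big)$, and $\Im\la\partial N\ra=-\frac12YN$ because $\la D\ra$ is now real. We get
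\[
-\tfrac34\mu(m+1)YN=-\tfrac{m+1}m\left(\tfrac1p-k\right)YN .
\]
As $\frac1p-k=\frac12(m\mu-\sigma)<\frac34m\mu$, it follows that $YN=0$. Since $Y$ also vanishes on the interior of $\{N=0\}$, we have $Y\equiv0$.

Now $P_\alpha v=0$ reads $\frac12(\Delta_bv)_\alpha+imA_{\alpha\beta}v_{\bar\beta}=0$. Multiplying by $v_{\bar\alpha}$ and integrating,
\[
\frac14\int_M(\Delta_bv)^2dv=m\int_Me^{-2k\ell}\la\tau\ra\,dv\le0 .
\]
So $v$, and hence $f$, is constant.
\end{proof}

The first statement of Theorem \ref{sob} follows in the usual way. For $q<q_*$ and $\lambda=m/(2p)$, the quotient $\int(|\nabla_bF|^2+\lambda F^2)dv/\|F\|_{q+1}^2$ has a smooth positive minimizer, by the compact embedding and regularity results in \cite{JL1}. A multiple $f$ of it solves \eqref{eq}, and $(S_q)$ is equivalent to
\begin{equation}\label{energy}
\int_Mf^{q+1}dv\ge\lambda^{(q+1)/p}.
\end{equation}
For $q\le q_0$ we have just shown that $f=\lambda^{1/p}$.

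\section{Jerison--Lee identities with torsion}

In this section we assume \eqref{strong} with $C_m\ge2(m+1)$. This implies \eqref{L}, so by Section 3 we may assume $0\le\epsilon\le1/15$. Positive constants $c_0,C$ and the constants in $O(\cdot)$ depend only on $m$, and not on $C_m$. Set
\begin{gather*}
X=N+\rho+\Lambda,\qquad g=X+iY,\qquad \xi=\bar g-2\rho,\\
\cE=X(|\bD|^2+|\bE|^2)+|U|^2+\epsilon XN^2,\qquad \cT=(|g||A|+|A|^2)N .
\end{gather*}
Note that $K\ge0$, $|D|^2+|E|^2\le N(|\bD|^2+|\bE|^2)$ and $|\tau|^2\le|A|^2N$. Also $|Y|\le|\xi|\le|g|\le X+|\xi|$.

The first vector field reduces to that of Jerison and Lee when $\epsilon=0$ and $A=0$; compare \cite{W,MOW}.

\begin{lemma}\label{first}
Let $\nu=1+3\epsilon$, $h=\nu N+\rho+\frac{1-\epsilon}\mu\Lambda+iY$ and $W_1=\bar hD+hE+3iYU$. Then
\[
\Re\Div W_1\ge c_0(\cE+XK)-C\cT .
\]
\end{lemma}

\begin{proof}
By \eqref{dN} and \eqref{dY},
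\begin{align*}
h_\alpha&=\nu S_\alpha+\mu(F_\alpha-U_\alpha)+2\tau_\alpha+\left[(5\epsilon^2-1)N-(1-\epsilon)\rho-\mu(\Lambda+iY)\right]\ell_\alpha,\\
(\bar h)_\alpha&=\nu S_\alpha-\mu(F_\alpha-U_\alpha)-2\tau_\alpha+\left[4\epsilon^2N+2\epsilon(\rho-\Lambda-iY)\right]\ell_\alpha .
\end{align*}
We expand $\Re\Div W_1$ by Lemma \ref{basic}. The coefficients of $\la D\ra$, $\la E\ra$ and $\la U\ra$ are, respectively,
\[
(4\epsilon+8\epsilon^2)N+2\epsilon(\rho-\Lambda),\qquad 4\epsilon^2N+2\epsilon(\rho-\Lambda),\qquad -6\epsilon\mu N .
\]
With $V=U-\frac23F$ the result is
\begin{align*}
\Re\Div W_1={}&(\Re h)\left(|\bD|^2+|\bE|^2+(m+2)\epsilon\mu N^2\right)+\nu|S|^2+3\mu|V|^2-\tfrac\mu3|F|^2\\
&+\epsilon N\Re\la2\nu S-2\mu F-6\mu V\ra+2\epsilon(\rho-\Lambda)\Re\la S\ra\\
&+\Re(\bar hQ)+2\Re\left[\overline{\tau_\alpha}(F_\alpha-3U_\alpha)\right].
\end{align*}
We have $\frac56\nu N(|\bD|^2+|\bE|^2)\ge\frac5{12}\mu|F|^2$ and
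\[
\epsilon N|\la2\nu S-2\mu F-6\mu V\ra|\le\nu|S|^2+\tfrac\mu{12}|F|^2+2\mu|V|^2+18\nu\epsilon^2N^3 .
\]
Put $H=\Re h-\nu N$. Then $|\rho-\Lambda|\le\frac87H$, so
\[
2\epsilon|\rho-\Lambda||\la S\ra|\le H\left(\tfrac12|\bD|^2+\tfrac12|\bE|^2+6\epsilon^2N^2\right).
\]
Since $18\epsilon\le2$ and $m+2\ge3$, the first two lines of the identity are at least
\[
\tfrac16(\Re h)(|\bD|^2+|\bE|^2)+|V|^2+\epsilon(\Re h)N^2\ge c_0\cE .
\]
The third line is at least $\frac78XK-\frac{c_0}2\cE-C\cT$.
\end{proof}

Since $|g|$ is not bounded by a multiple of $X$, the term $XK$ does not control $\cT$. We need a vector field that produces $|Y|K$.

For a function $b$ of $(N,Y,\rho)$ write $b'=-i\,\partial b/\partial Y$, and introduce the derivation
\[
\cD=\frac\xi2\frac\partial{\partial N}+\frac{i\bar g}2\frac\partial{\partial Y}+\rho\frac\partial{\partial\rho}.
\]
With $\vartheta=\arg g\in(-\frac\pi2,\frac\pi2)$ we have
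\[
\cD g=0,\quad\cD\bar g=\bar g,\quad\cD\xi=\xi,\quad\cD\bar\xi=-2\rho,\quad\cD\vartheta=\tfrac i2 .
\]
Formulas \eqref{dN}, \eqref{dY} and \eqref{eql} say that
\begin{gather}
b_{\bar\alpha}=-(\cD b+r_b)\ell_{\bar\alpha}+b_N\overline{S_\alpha}+b'\,\overline{(\mu U_\alpha-\mu F_\alpha-2\tau_\alpha)},\label{chain}\\
|r_b|\le C\epsilon\big(N|b_N|+(N+|\xi|)|b'|\big),\qquad \Div\partial\ell=N-\tfrac m2\xi-\tfrac m2\epsilon N .\label{err}
\end{gather}

\begin{lemma}\label{arg}
Let $W_2=aD+bE+i\mu cU+e\,\partial\ell$ and $W_3=-\epsilon N\bar\xi\,\partial\ell$, where
\begin{align*}
a&=2im\vartheta\xi-2g+2\Lambda,\qquad b=(m+1)\xi+\bar g,\qquad e=(m+1)iY\bar\xi+N\bar g,\\
c&=(m+1)(m-2)Y-2\left[m(m+2)N+(m^2+m-1)\Lambda\right]\vartheta .
\end{align*}
Then
\begin{align*}
\Re\Div W_2&\ge|Y|K-C\left(XK+\cE+\epsilon N|\xi|^2+\cT\right),\\
\Re\Div W_3&\ge\tfrac\epsilon2N|\xi|^2-C(\cE+\cT).
\end{align*}
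\end{lemma}

\begin{proof}
We have $e_N=(m+1)iY+\bar g+N$ and $e'=(m+1)(\bar\xi+iY)-N$. The coefficients are chosen so that
\begin{align}
a-\cD a+\overline{e_N-e'}&=0,&\Re(-\cD b+e_N+e')&=0,\label{i1}\\
-\tfrac{m+2}2a+\tfrac{m-1}2\bar b-i\cD c+\overline{e'}&=0,&\Re\left[e(N-\tfrac m2\xi)-N\cD e\right]&=0.\label{i2}
\end{align}
The first identity follows from $a-\cD a=m\xi-2g+2\Lambda$ and $2N=\xi+g-2\Lambda$. The second follows from $\cD b=b$. For the third, insert
\[
-i\cD c=\tfrac{(m+1)(m-2)}2\bar g+im(m+2)\vartheta\xi-m(m+2)N-(m^2+m-1)\Lambda
\]
and compare the coefficients of $\vartheta\xi,N,\rho,\Lambda$ and $Y$. For the fourth, use
\begin{gather*}
\Re e=NX-(m+1)Y^2,\qquad\Re(e\xi)=N\Re(\bar g\xi),\qquad\Re(\bar g\bar\xi-\bar g\xi)=2Y^2,\\
\Re\cD e=NX+\tfrac12\Re(\bar g\xi)-\tfrac{m+1}2\Re(\bar g\bar\xi).
\end{gather*}

The derivatives of $a,b,c$ in $N$ and $Y$ are $O(1)$, because those of $\vartheta$ are at most $1/|g|$. Also $a$ and $e_N$ are $O(|g|)$, $e'=O(N+|\xi|)$ and $e=O(|\xi|^2+N|g|)$. Since $X|\vartheta|\le|Y|$, the real function $c$ is $O(|\xi|)$. Expanding by Lemma \ref{basic} and \eqref{chain} gives
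\begin{align*}
\Re\Div W_2={}&(\Re a)\left(|\bD|^2+(m+2)\epsilon\mu N^2+K\right)+(\Re b)|\bE|^2+O(\cE+\cT)\\
&+\Re\left(I_1\la D\ra+I_2\la E\ra+I_3\la U\ra\right)+I_4 .
\end{align*}
Here $O(\cE+\cT)$ collects the products of two of $D,E,U$ and all terms containing $\tau$. By \eqref{err}, \eqref{i1} and \eqref{i2},
\begin{align*}
I_1&=\mu a-\cD a-r_a+\overline{e_N-\mu e'}=O(\epsilon|g|),\\
I_2&=\Re(-\cD b-r_b+e_N+\mu e')=O(\epsilon|g|),\\
I_3&=\mu\left(-\tfrac{m+2}2a+\tfrac{m-1}2\bar b-i\cD c+\overline{e'}-ir_c-i\epsilon c\right)=O(\epsilon(N+|\xi|)),\\
I_4&=\Re\left[e\Div\partial\ell-N(\cD e+r_e)\right]=O(\epsilon XN^2+\epsilon N|\xi|^2).
\end{align*}
We have $|g|\le X+|\xi|$, $|\la D\ra|\le N|\bD|$, $|\la E\ra|\le N|\bE|$ and $|\la U\ra|\le N^{1/2}|U|$. So the second line of the expansion is $O(\cE+\epsilon N|\xi|^2)$.

Finally $\Re b=O(X)$. Since $\vartheta Y\ge\max\{0,\frac\pi4(|Y|-X)\}$,
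\[
\Re a=2m\vartheta Y-2X+2\Lambda\ge|Y|-4X .
\]
This proves the first inequality.

For the second, put $\tilde e=-N\bar\xi$, so that $\tilde e_N=-\bar\xi-N$ and $\tilde e'=-N$. Then
\[
\Re\left[\tilde e(N-\tfrac m2\xi)-N\cD\tilde e\right]=\tfrac{m+1}2N|\xi|^2-XN^2 .
\]
By \eqref{chain} and \eqref{err}, the remaining terms of $\Div(\tilde e\,\partial\ell)$ are bounded by
\[
C(N+|\xi|)\left(N^2+N^{1/2}(|D|+|E|+|U|)\right)+CN^2|A| .
\]
Apply the Cauchy--Schwarz inequality and multiply by $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All integrals are taken with respect to $d\omega_0$. Integrating the inequalities for $W_1$, $W_3$ and $W_2$ in turn gives
\begin{equation}\label{key}
\int_M(\cE+|g|K)\le C\int_M\cT .
\end{equation}
By \eqref{strong},
\begin{equation}\label{Kb}
K\ge(m+1)(\tfrac12-\Lambda)N+C_m(|A|+|A|^2)N .
\end{equation}
Hence $\cT\le(|g|+1)K/C_m$ and $\Re Q\ge K/2$.

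We claim that $\int K\le4\int|g|K$. This is clear if $\Lambda\ge\frac14$, since $|g|\ge\Lambda$. If $\Lambda<\frac14$, then $N\le2K$, and Lemma \ref{second} with $\sigma=0$ gives $\int K\le\int N^2\le2\int|g|K$.

Thus $\int\cT\le5C_m^{-1}\int|g|K$. Choosing $C_m>5C$ in \eqref{key}, we conclude that $\cE=0$ and $K=0$. If $\epsilon>0$ or $\Lambda<\frac12$, then $N=0$ and $f$ is constant.

There remains the case $\epsilon=0$, $\Lambda=\frac12$. Then $|A|N=0$ by \eqref{Kb}, so $D=E=U=\tau=0$. As $\cD(|g|^2/\rho)=0$, formula \eqref{chain} shows that $|g|^2/\rho$ is constant.

Suppose $N$ vanishes on an open set. There $Y=0$ and $\rho=\Lambda$, so $|g|^2=4\rho\Lambda$ on all of $M$. Since $|g|\ge N+2\sqrt{\rho\Lambda}$, this gives $N\equiv0$. So if $f$ is not constant, then $\{N>0\}$ is dense and $A\equiv0$. Theorem \ref{known} finishes the proof.
\end{proof}

\section{Counterexamples}

From now on the notation of Sections 2--4 is dropped, except for $p=q-1$. We pass from a surface to a CR sphere, and then from an interval to a surface. For a function $a$ on a surface with metric $\gamma$ and Gauss curvature $K$, set
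\[
\cG(a)=aK\gamma-(m+1)\nabla^2a .
\]

\begin{lemma}\label{surface}
Let $(\Omega,\gamma)$ be a compact disc whose boundary has positive geodesic curvature. Let $a>0$ be smooth on $\Omega$ with $\cG(a)\ge\frac{m+1}2\gamma$. Then there is a function $0\le\tilde a\le a$, equal to $a$ outside an arbitrarily thin collar, and a hypersurface $M\subset\mathbb C^{m+1}$ diffeomorphic to the sphere, with a $U(m)$-invariant contact form satisfying \eqref{L}, such that:
\begin{itemize}
\item $M/U(m)=\Omega$, and $dv$ projects to a multiple of $\tilde a^{m-1}dA_\gamma$;
\item $|\nabla_bu|^2=\tilde a|\nabla u|_\gamma^2$ for invariant functions $u$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The function $\tilde a$.} Identify $\Omega$ conformally with the closed unit disc. Write $\gamma=e^{2\omega}|dz|^2$ and put $a_1=e^\omega(1-|z|^2)$. The metric $a_1^{-2}\gamma$ has curvature $-4$, that is,
\[
a_1^2K+a_1\Delta a_1-|\nabla a_1|^2=-4 .
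\]
Evaluating and differentiating this on $\partial\Omega$ shows that $|\nabla a_1|=2$ and $\nabla^2a_1=-2k_g\gamma$ there, where $k_g>0$ is the geodesic curvature. So in a collar we have $\cG(a_1)\ge c\gamma$ and $4-|\nabla a_1|^2\ge ca_1$ for some $c>0$.

Fix a smooth concave function $\chi$ with $\chi(x)=x$ for $x\le\frac12$ and $\chi(x)=1$ for $x\ge2$. For large $n$ put $x=na_1/a$ and $\tilde a=a\chi(x)$. The set $\{x\le2\}$ is then inside the collar, and concavity gives
\[
\cG(\tilde a)\ge(\chi-x\chi')\cG(a)+n\chi'\cG(a_1)\ge\big(\chi+(2-x)\chi'\big)\tfrac{m+1}2\gamma\ge\tfrac{m+1}2\gamma .
\]
On $\{x\le2\}$ we have $d\tilde a=(\chi-x\chi')da+n\chi'da_1$ with $0\le\chi-x\chi'\le2(1-\chi')$. Hence $|\nabla\tilde a|\le n|\nabla a_1|$ and $\tilde a\le na_1$ there. Since $\tilde a=a$ elsewhere, it follows that
\begin{equation}\label{fiber}
(4n^2-|\nabla\tilde a|^2)/\tilde a\ge cn\quad\text{in the interior of }\Omega .
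\end{equation}

\emph{The manifold.} Write $\gamma_0=n^2\tilde a^{-2}\gamma=G|dz|^2$. Near the boundary $G=(1-|z|^2)^{-2}$. So we can solve $-(\log\Phi)_{z\bar z}=G$ with $\Phi=(1-|z|^2)e^\psi$ and $\psi$ smooth on $\mathbb C$. Let
\begin{gather*}
M=\{(z,z')\in\mathbb C\times\mathbb C^m:|z'|^2=\Phi(z)\},\\
\theta=\frac{i\tilde a}{4n^2\Phi}(\bar\partial-\partial)(|z'|^2-\Phi)\big|_M .
\end{gather*}
Then $M$ is a smooth sphere. The form $\theta$ is smooth because $\tilde a/\Phi$ is smooth and positive on the closed disc. The Levi form is clearly positive along $\{z'=0\}$.

Away from this circle, $\theta=e^\sigma\theta_0$ with $e^\sigma=\tilde a/n^2$ and $\theta_0=\frac i4(\bar\partial-\partial)\log(|z'|^2/\Phi)$. The form $\theta_0$ is torsion-free. Its transverse K\"ahler metric is the product of $\gamma_0$ and the Fubini--Study metric on $\mathbb{CP}^{m-1}$ with $R_{\alpha\bar\beta}=2m\delta_{\alpha\beta}$. This gives the statements about $dv$ and $|\nabla_bu|^2$.

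\emph{The curvature.} By \cite[Lemma 2.4]{L}, passing from $\theta_0$ to $e^\sigma\theta_0$ adds $i\sigma_{\alpha\beta}-i\sigma_\alpha\sigma_\beta$ to the torsion and adds
\[
-\tfrac{m+2}2(\sigma_{\alpha\bar\beta}+\sigma_{\bar\beta\alpha})-\left(\tfrac12\Delta_b\sigma+(m+1)|\partial\sigma|^2\right)\delta_{\alpha\beta}
\]
to the Ricci tensor, in a $\theta_0$-unitary frame. The metric $\gamma_0$ has curvature $n^{-2}(\tilde a^2K+\tilde a\Delta\tilde a-|\nabla\tilde a|^2)$. Take a $\theta$-unitary frame whose first vector is the lift of the disc direction. Then the Ricci tensor is diagonal, with
\[
R_{1\bar1}=\tilde aK-\tfrac{m+1}2\Delta\tilde a,\qquad R_{j\bar j}=\frac{m(4n^2-|\nabla\tilde a|^2)}{2\tilde a}-\tfrac12\Delta\tilde a\quad(j\ge2).
\]
The only component of the torsion is $A_{11}$, and $2|A_{11}|$ is the difference of the two eigenvalues of $\nabla^2\tilde a$. So $R_{1\bar1}-(m+1)|A_{11}|$ is the least eigenvalue of $\cG(\tilde a)$, which is at least $\frac{m+1}2$.

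The trace of $\cG(\tilde a)\ge0$ bounds $-\Delta\tilde a$ from below independently of $n$. Hence $R_{j\bar j}\ge\frac{m+1}2$ for large $n$, by \eqref{fiber}. Thus \eqref{L} holds where $z'\neq0$, and everywhere by continuity.
\end{proof}

A \emph{profile} is a pair $(a,w)$ of smooth functions on a compact interval $\bar I$ such that $w>0$ on $\bar I$, $a>0$ on the open interval $I$, and $a$ has simple zeros at both endpoints. We give $I$ the probability measure proportional to $a^{m-1}w\,dr$, and we define the energy of $u$ as the mean of $au'^2$. The associated operator and the \emph{curvature} of the profile are
\[
Lu=-au''-(ma'+aw'/w)u',\qquad\cR=-aw''/w-(m+1)a'' .
\]
The $L^2$ functions of finite energy form a space $\mathcal H$. It contains $C_c^\infty(I)$ as a dense subspace, because $\int a^{-m}dr$ diverges at both ends. The spectrum $0=\lambda_0<\lambda_1<\lambda_2<\cdots$ of $L$ is discrete.

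\begin{lemma}\label{collapse}
Suppose $\cR>\frac{m+1}2$ on $\bar I$. Then there are spheres $M_j$ as in Lemma \ref{surface}, with smooth invariant maps $r:M_j\to I$, such that:
\begin{enumerate}
\item For $u\in C^\infty(\bar I)$, the $L^k$ norms and the energy of $u(r)$ on $M_j$ converge to those of $u$.
\item A sequence of invariant functions $u_j$ with bounded $L^2$ norm and energy has a subsequence converging strongly in $L^2$ and weakly in energy to some $u\in\mathcal H$. The energy is lower semicontinuous under this convergence.
\end{enumerate}
Consequently the eigenvalues of $-\Delta_b$ on invariant functions converge to those of $L$, and so do the normalized first eigenfunctions, up to sign.
\end{lemma}

\begin{proof}
On $\bar I\times\mathbb R$ take $\gamma=dr^2+w^2ds^2$ and $\hat a=a-\Theta s^2$. At $s=0$ the form $\cG(\hat a)$ is diagonal, with eigenvalues $\cR$ and $-aw''/w+(m+1)(2\Theta/w^2-a'w'/w)$. Fix $\Theta$ so large that both exceed $\frac{m+1}2$. Then $\cG(\hat a)>\frac{m+1}2\gamma$ for small $|s|$.

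Put $s=\delta t$ and $dy=dr/w^2$, so that $\gamma=w^4dy^2+\delta^2w^2dt^2$. Exhaust $B=I\times(-1,1)$ by compact discs $\Omega_j$ whose boundaries have positive Euclidean curvature in the coordinates $(y,t)$. For a fixed function $\phi(y,t)$, the Christoffel symbols of $\gamma$ give
\[
\nabla^2\phi=D^2\phi-d\log w\otimes d\phi-d\phi\otimes d\log w+O(\delta^2),
\]
where $D^2$ is the Euclidean Hessian. Apply this to a defining function of $\Omega_j$. For small enough $\delta_j\to0$, the boundary $\partial\Omega_j$ has positive geodesic curvature for $\gamma$, and $\hat a>0$ on $\Omega_j$.

Lemma \ref{surface} now gives $M_j$. Its measure projects to a multiple of $a_j^{m-1}w\,dr\,dt$ on $\Omega_j$, and
\[
|\nabla_bu|^2=a_j\left(u_r^2+\delta_j^{-2}w^{-2}u_t^2\right).
\]
Here $a_j\le a$, and we can arrange that $a_j\to a$ locally uniformly in $B$. This proves (1).

In (2), a subsequence converges in $L^2_{loc}(B)$ and weakly in $H^1_{loc}(B)$. The limit is independent of $t$ because $\delta_j\to0$. Complements of large compact subsets of $B$ have uniformly small measure. Moreover $u_j$ is bounded in $L^{q_0+1}$, since every $M_j$ satisfies $(S_{q_0})$. So no $L^2$ mass is lost, which proves (2). The last statement follows from (1), (2) and the min-max principle.
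\end{proof}

We can change the curvature of a profile without changing its operator. For smooth $\varphi>0$, the pair $(\varphi^2a,\varphi^{1-2m}w)$, in the coordinate $\tilde r$ with $d\tilde r=\varphi\,dr$, is a profile with the same measure and energy. If $\varphi=e^{\eta\psi}$, differentiation in $\eta$ shows that its curvature is $\cR+\eta\,\mathcal M\psi+O(\eta^2)$ uniformly on $\bar I$, where
\begin{equation}\label{gauge}
\mathcal M\psi=-3a^{-m}w^\kappa\left(a^{m+1}w^{-\kappa}\psi'\right)',\qquad\kappa=\tfrac{4m-1}3 .
\end{equation}

The next lemma is the usual Lyapunov--Schmidt reduction, with uniform constants.

\begin{lemma}\label{LS}
There is a universal $\eta_0\in(0,1)$ with the following property. Let $L$ be a self-adjoint operator on a real $L^2$ space with discrete spectrum $0=\lambda_0<\lambda_1<\lambda_2\le\cdots$, where $\lambda_2\ge2\lambda_1$. Let $e$ be a unit eigenfunction for $\lambda_1$. Let $R:\mathbb R\to\mathbb R$ be $\eta_0$-Lipschitz with $R(0)=0$. Then for $t\ne0$ the problem
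\[
Lu=\nu(u+R(u)),\qquad(u,e)=t,\qquad|\nu/\lambda_1-1|\le\tfrac12
\]
has exactly one solution $(\nu,u)$, and $\|u\|_2\le2|t|$. For $t=0$ every solution has $u=0$.
\end{lemma}

\begin{proof}
Let $x=\nu/\lambda_1$, and let $\Pi$ be the projection onto $e^\perp$. The operator $T_x=\nu(L-\nu)^{-1}\Pi$ satisfies $\|T_x\|\le3$ and $\|\partial_xT_x\|\le8$. Every solution has $\Pi u=T_xR(u)$, so $\|\Pi u\|\le3\eta_0\|u\|$. For small $\eta_0$ this gives $\|\Pi u\|\le|t|$.

For $t\ne0$, write $u=t(e+v)$ with $v\perp e$. The problem becomes
\[
x=1-x\,(R(u),e)/t,\qquad v=T_xR(u)/t .
\]
For small $\eta_0$ the right-hand sides define a contraction of the set $\{|x-1|\le\frac12,\ \|v\|\le1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
\emph{Step 1: an explicit profile.} For $k\in\mathbb R$ put $\alpha=kp-1$ and $\beta=k+1-m\alpha$. Then
\begin{align*}
J(k):={}&\beta(\beta-1)+(m+1)\alpha(\alpha-1)\\
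={}&\left[(m^2+m+1)p^2-2mp+1\right]k^2\\
&-\left[(2m^2+4m+3)p-2m-1\right]k+(m+1)(m+2).
\end{align*}
The discriminant of this quadratic is $(2m+1)^2q(q-q_0)>0$. So we can fix $k\ne0$ with $J(k)<0$.

Let $w=r^\beta$. For small $\varepsilon>0$ let $a$ solve
\begin{equation}\label{ode}
a'-\frac\alpha ra=\frac{r^{-\alpha}-r}{2(\alpha+1)},\qquad a(1)=\frac{\varepsilon^2}4 .
\end{equation}
Differentiating gives $a''=\alpha(\alpha-1)a/r^2-\frac12$. As $\varepsilon\to0$, we have $\varepsilon^{-2}a(1+\varepsilon x)\to(1-x^2)/4$ smoothly on compact sets. Hence $(a,w)$ is a profile on an interval shrinking to $\{1\}$.

Its eigenvalues tend to those of the Jacobi operator $-\frac14\big((1-x^2)\partial_x^2-2mx\partial_x\big)$. Thus $\lambda_1\to\frac m2$ and $\lambda_2\to m+\frac12$. From \eqref{ode},
\begin{equation}\label{exact}
L(r^{-k})=\frac m{2p}\left(r^{-kq}-r^{-k}\right),\qquad\cR=\frac{m+1}2-J(k)\frac a{r^2}.
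\end{equation}

Choose a smooth $\eta_0$-Lipschitz function $R$ and $\eta_1\in(0,1)$ such that
\[
u+R(u)=\tfrac1p\big((1+u)^q-(1+u)\big)\quad\text{for }|u|\le\eta_1 .
\]
For small $\varepsilon$ we have $\lambda_2>2\lambda_1$, and $(\frac m2,r^{-k}-1)$ solves the problem of Lemma \ref{LS}. The corresponding $t$ is nonzero and tends to $0$ with $\varepsilon$.

\emph{Step 2: strict inequality.} By \eqref{exact}, $\cR>\frac{m+1}2$ except at the endpoints. There $\mathcal M(-a)=3(m+1)a'^2>0$. So the change \eqref{gauge} with $\psi=-a$ and small $\eta>0$ makes $\cR>\frac{m+1}2$ on all of $\bar I$.

Next multiply $a$ by a constant $c<1$, so close to $1$ that this inequality persists. The operator is multiplied by $c$, and the same function solves the problem with $\nu=cm/2$.

\emph{Step 3: passing to $M_j$.} Take $M_j$ from Lemma \ref{collapse}. For large $j$, Lemma \ref{LS} applies to $-\Delta_b$ on invariant functions and gives $(\nu_j,u_j)$ with the same $t$. The norms and energies of $u_j$ are bounded. Testing against $C_c^\infty(I)$ shows that every subsequential limit solves the problem on $I$. By uniqueness, $\nu_j\to cm/2<m/2$.

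Averaging test functions over $U(m)$, we see that $-\Delta_bu_j=\nu_j(u_j+R(u_j))$ weakly on $M_j$. So $u_j$ is smooth by subelliptic regularity. Since $|\Delta_bu_j|\le m|u_j|$ for large $j$, Moser iteration based on $(S_{q_0})$ gives $\|u_j\|_\infty\le C\|u_j\|_2\le2C|t|$, with $C$ depending only on $m$. This is less than $\eta_1$ if $\varepsilon$ was chosen small enough.

With $\lambda=\nu_j/p$, the function $f=\lambda^{1/p}(1+u_j)$ is then a positive solution of \eqref{eq}. It is not constant because $t\ne0$.
\end{proof}

\section{The Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{sob} for $m=1$]
The argument is in the spirit of the comparison between the total $Q'$-curvature and the CR Yamabe constant in \cite{CY,T}. It is enough to prove \eqref{energy} for $q_0=\frac83<q<3$ and $\lambda=1/(2p)$, as the case $q=3$ follows by taking a limit.

Let $u=\log f$. Multiply \eqref{P1} by $u_{\bar1}$, integrate, and use \eqref{Tak} and \eqref{L}. This gives
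\[
\int(\Delta_bu)^2\ge\int\left(|u_{11}|^2+|u_1|^2\right).
\]
Integration by parts gives $\Re\int u_{11}u_{\bar1}^2=-\int|u_1|^2\Delta_bu$. Expanding $\int|u_{11}-2u_1^2|^2\ge0$, we therefore obtain
\begin{equation}\label{3d}
\int\left(\Delta_bf/f\right)^2=\int\left(\Delta_bu+2|u_1|^2\right)^2\ge\frac12\int|\nabla_bu|^2 .
\end{equation}

Put $y=f^p/\lambda$, so that $\Delta_bf/f=\lambda(1-y)$. For any smooth function $G$,
\begin{equation}\label{testG}
\lambda\int(y-1)G(y)=\int\left(pyG'-G\right)|\nabla_bu|^2 .
\end{equation}
Taking $G=y-1$ and using \eqref{3d} yields $(p-1)\int(y-1)|\nabla_bu|^2\ge0$.

Now let $n=2/p\in(1,2)$, and take
\[
G=\frac{y^{n+1}-1}{y-1}=(n+1)\int_0^1(1-t+ty)^ndt,\qquad\Psi=pyG'-G .
\]
The integral formula shows that $G',G''>0$ and $yG'''\ge(n-2)G''$. Hence $\Psi(1)=0$, $\Psi'(1)>0$ and
\[
\Psi''=(2p-1)G''+pyG'''\ge G''>0 .
\]
So $\Psi\ge\Psi'(1)(y-1)$, and \eqref{testG} gives $\int y^{n+1}dv\ge1$. This is \eqref{energy}.
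\end{proof}

\begin{proof}[Proof of Theorem \ref{sob} for $m\ge2$]
By Lemma \ref{collapse}(1), it suffices to find a profile with $\cR>\frac{m+1}2$ on which $(S_{q_*})$ fails.

Start with $a=\frac14(r-r_1)(r_2-r)$ and $w=r$, where $r_1r_2=1$ and $r_2$ is large. Then $\cR\equiv\frac{m+1}2$, and $f=r^{-m}$ satisfies $Lf=\frac{m^2}4(f^{q_*}-f)$. The substitution $r\mapsto1/r$ shows that $f^{q_*+1}$ has mean one. So both sides of $(S_{q_*})$ equal $1$ at $f$.

Replace $w$ by $r+\eta\phi$ with $\phi\in C^\infty(\bar I)$. At $\eta=0$, the derivative of the right side minus the left side is a positive multiple of $\int\phi B_0\,dr$, where
\[
B_0=4a^mr^{-2m-2}+a^{m-1}V,\qquad V=r^{-2m}-\tfrac m{m+1}r^{-2m-2}-\tfrac1{m+1}.
\]
The derivative of $\cR$ is $-a\phi''/r$.

By \eqref{gauge}, the equation $\mathcal M\psi=b$ has a solution $\psi\in C^\infty(\bar I)$ whenever $b$ is smooth and $\int b\,a^mr^{-\kappa}dr=0$. So we can choose $\psi$ such that $-a\phi''/r+\mathcal M\psi$ is constant. This constant is a positive multiple of $\int\phi B_1\,dr$, where $B_1=-(a^{m+1}r^{-\kappa-1})''$.

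At an endpoint, $B_0/B_1$ tends to $-Vr^{\kappa+1}/(m(m+1)a'^2)$, and $a'^2$ has the same value at both endpoints. As $r_2\to\infty$,
\[
V(r_1)r_1^{\kappa+1}\sim-\tfrac m{m+1}r_2^{(2m+4)/3},\qquad V(r_2)r_2^{\kappa+1}\sim-\tfrac1{m+1}r_2^{(4m+2)/3}.
\]
Since $m\ge2$, the functions $B_0$ and $B_1$ are linearly independent for large $r_2$. Choose $\phi$ with $\int\phi B_0<0<\int\phi B_1$. For small $\eta>0$, the profile $(a,r+\eta\phi)$, changed by $\varphi=e^{\eta\psi}$, has $\cR>\frac{m+1}2$ and violates $(S_{q_*})$.
\end{proof}

\section{Some open problems}

We have made no attempt to optimize $C_m$. Theorem \ref{sharp} shows that \eqref{strong} cannot be weakened to \eqref{L}. We do not know whether the term $|A|^2$ can be omitted from \eqref{strong}.

For $m\ge2$, the supremum of the exponents $q$ for which \eqref{L} implies $(S_q)$ lies in $[q_0,q_*)$, by Theorem \ref{sob} and continuity in $q$. Its value remains to be found, and the profiles of Section 5 are natural test cases.

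Finally, in dimension three we do not know whether embeddability can be dropped from our results.

\end{document}
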